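\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ph}{\varphi}

\title[Stationarity of reflected delay equations]{Characterization of stationarity of an affine stochastic delay equation reflected at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a nonnegative diffusion whose drift depends on finitely many of its past values, through coefficients of either sign. It solves
\[
dX(t)=\Big(\lambda+\sum_{k=0}^p a_kX(t-r_k)\Big)dt+\big(\sigma_0+\sigma X(t)\big)dW(t)+dY(t),
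\]
where $0=r_0<\dots<r_p$ and $Y$ reflects $X$ at zero. Only sufficient conditions were known for the existence of a stationary distribution. We give a necessary and sufficient condition, boundary cases included. It covers all coefficients when $\sigma>0$, and delayed coefficients of a common sign when $\sigma=0$, so that the equation with one delay is classified completely. If $\sigma>0$ and $a_p<0$, the process is geometrically ergodic \emph{whatever the other coefficients are}. If $\sigma>0$ and $a_p>0$, the sign of a Lyapunov exponent decides. If $\sigma=0$, only the real roots of the characteristic equation matter, in contrast with the equation without reflection.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine when an affine stochastic delay equation with a positivity constraint has a stationary distribution. Delays occur in models of gene regulation \cite{BVTH} and of congestion control, where the state is a concentration, a rate or a price and cannot be negative. A delayed negative feedback keeps acting when the present state is zero, so the constraint has to be enforced by reflection. We refer to \cite{KW,LW} for these models.

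The basic equation of this kind is
\begin{equation}\label{eq:X}
dX(t)=\Big(\lambda+\sum_{k=0}^p a_kX(t-r_k)\Big)dt+\big(\sigma_0+\sigma X(t)\big)dW(t)+dY(t),
\end{equation}
where $W$ is a Brownian motion and $Y$ is a nondecreasing process which keeps $X$ nonnegative. We call a coefficient $a_k$ \emph{excitatory} if it is positive and \emph{inhibitory} if it is negative.
\medskip

Without reflection and for $\sigma=0$, the answer is classical. K\"uchler and Mensch \cite{KM} showed for one delay that a stationary solution exists exactly when all complex characteristic roots have negative real part. Gushchin and K\"uchler \cite{GK} extended this to general delays. With reflection the equation is no longer linear. The closest work is that of Kinnally and Williams \cite{KW}, who gave sufficient conditions for existence and for uniqueness for a large class of reflected delay equations. Their existence results rest on uniform moment bounds. For affine coefficients they ask the negative feedback to outweigh the positive feedback and the multiplicative noise, and uniqueness requires further dissipativity. See \cite{BY} for equations with jumps, and \cite{BGV,BS} for recent results on equations that stay positive without reflection. To our knowledge, no necessary and sufficient condition is available for \eqref{eq:X}, even with one delay and $\sigma=0$.
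\medskip

Our approach comes from the work of Costa, Maillard and Muraro \cite{CMM} on a Poisson autoregression with memory two. They showed that an arbitrarily strong excitation is harmless if a large enough inhibition follows it. Their proof tracks the \emph{direction} of the state, through the ratio of its two coordinates, and ignores its size. The direction turns until the state enters an unbounded set where the intensity is truncated to zero, and from there the chain returns to the origin in a bounded number of steps.

We carry this idea over to \eqref{eq:X}, whose state is a path. The direction becomes the shape of the path, and the truncation set becomes a cone of rapidly decreasing paths. When $\sigma=0$ and the delays are inhibitory, the shape moves monotonically, as in \cite{CMM}. When $\sigma>0$, the noise itself moves the shape into the cone. An inhibition of any size at the longest delay then erases the whole state.

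The outcome is a characterization of stationarity. Its most unexpected part is that for $\sigma>0$ and $a_p<0$ no condition on the other coefficients is needed. Moment bounds of a fixed order cannot reach this regime, since any given moment of the stationary law is infinite when $a_0$ is large (Appendix~\ref{app}).

Several other tools are borrowed. Appleby and Buckwar \cite{AB} discovered that multiplicative noise forces the solutions of a linear equation with one inhibitory delay to change sign. Our Lemma~\ref{lem:cone} is a uniform version of this phenomenon which allows additional excitatory delays. The use of Girsanov's theorem for the recurrence of delay equations goes back to Scheutzow \cite{S84}, who also studied growth rates through the ergodicity of the shape \cite{S13}. The iteration in Section~\ref{sec:R3} is classical in oscillation theory \cite{GL}, and Section~\ref{sec:C1} follows the method of Lamperti \cite{La}.

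\section{Notations, definitions and results}

\subsection{Definition and main result}

Let $p\ge1$ and $0=r_0<r_1<\dots<r_p=1$; the longest delay is our unit of time. Let $a_0,\dots,a_p,\lambda\in\R$ with $a_p\neq0$, and let $\sigma_0>0$ and $\sigma\ge0$. Let $\cC$ be the set of continuous functions $[-1,0]\to\R_+$, with the supremum norm $\|\cdot\|$. The \emph{segment} of a path $X$ at time $t$ is $X_t=(X(t+u))_{-1\le u\le0}$.

A solution of \eqref{eq:X} started from $\ph\in\cC$ is a continuous adapted pair $(X,Y)$ such that $X_0=\ph$, $X\ge0$, $Y(0)=0$, and $Y$ is nondecreasing and increases only when $X=0$. It exists and is pathwise unique (see \eqref{eq:rep} below), and we denote it by $X^\ph$. We write $H^\ph$ for the solution of the \emph{homogeneous equation}, obtained by setting $\lambda=\sigma_0=0$. Thus $H^{c\ph}=cH^\ph$ for $c\ge0$. A \emph{stationary distribution} is a probability measure $\pi$ on $\cC$ such that $X_0\sim\pi$ implies $X_t\sim\pi$ for all $t\ge0$.

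We assume throughout that
\begin{equation}\label{eq:A}
\sigma>0,\qquad\text{or}\qquad a_ka_p\ge0\ \text{ for }1\le k\le p.
\end{equation}
This always holds when $p=1$. Define the \emph{growth rate} $\gamma\in[-\infty,\infty)$ as follows.
\begin{itemize}
\item If $\sigma>0$ and $a_p<0$, set $\gamma=-\infty$.
\item If $\sigma>0$ and $a_p>0$, set $\gamma=\lim_n\frac1n\log\|H^\ph_n\|$. By Proposition~\ref{prop:h}, this limit exists almost surely, is finite and deterministic, and is the same for all $\ph\ne0$.
\item If $\sigma=0$, let $\gamma$ be the largest \emph{real} zero of
\[
\chi(z)=z-\sum_{k=0}^pa_ke^{-zr_k},
\]
with $\gamma=-\infty$ if there is none.
\end{itemize}

\begin{theorem}\label{thm:main}
Equation \eqref{eq:X} has a stationary distribution if and only if
\[
\gamma<0,\qquad\text{or}\qquad\gamma=\sigma=0\ \text{ and }\ \lambda<0.
\]
When it exists, it is unique. In particular, it always exists if $\sigma>0$ and $a_p<0$.
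\end{theorem}

The longest delay plays a special role. Indeed, $e^{ct}H(t)$ solves the homogeneous equation with coefficients $a_0+c,a_1e^{cr_1},\dots,a_pe^{cr_p}$. So if $\sigma>0$ and $a_p>0$, this change of coefficients adds $c$ to $\gamma$, and both behaviours occur for every choice of the signs of $a_1,\dots,a_{p-1}$.

For one delay, put
\[
b_c(a)=\begin{cases}-a,&a\le1,\\-e^{a-1},&a>1.\end{cases}
\]

\begin{cor}
Let $p=1$, $a=a_0$ and $b=a_1\ne0$.
\begin{itemize}
\item If $\sigma=0$, a stationary distribution exists if and only if either $b<b_c(a)$, or $b=b_c(a)$, $a\le1$ and $\lambda<0$.
\item If $\sigma>0$, it exists if and only if either $b<0$, or $b>0$ and $\gamma<0$.
\end{itemize}
\end{cor}

Indeed, $\chi(z)=0$ means $b=(z-a)e^z$. The minimum of the right-hand side over $z\ge0$ is $b_c(a)$, attained only at $z=(a-1)_+$. Without reflection, stationarity for $\sigma=0$ forces $a<1$, whereas here $a$ can be arbitrarily large. Note also that for $a>1$ and $b_c(a)\le b<0$, there is no stationary distribution when $\sigma=0$, but there is one for every $\sigma>0$.

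\subsection{The associated Markov process}

The segments $(X_t)_{t\ge0}$ form a strong Markov process on $\cC$, and so do $(H_t)_{t\ge0}$. We write $P_t$ for the transition kernel of the former, $\P_\ph$ when the initial segment is $\ph$, and $(\cF_t)$ for the filtration. Away from $\gamma=0$, we prove more than Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:class}\
\begin{itemize}
\item If $\gamma<0$, the process is \emph{geometrically ergodic}: there are a stationary distribution $\pi$ and constants $q,c,C>0$ such that
\[
d_{TV}\big(P_t(\ph,\cdot),\pi\big)\le C(1+\|\ph\|^q)e^{-ct},\qquad\ph\in\cC,\ t\ge0.
\]
\item If $\gamma>0$, the process is \emph{transient}: for every $\ph\in\cC$, almost surely $\|X^\ph_n\|\to\infty$ as the integer $n$ tends to infinity.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} contains the common estimates, including uniqueness of the stationary distribution. Theorem~\ref{thm:class} is proved in Sections~\ref{sec:rec} and~\ref{sec:trans}. Section~\ref{sec:crit} treats $\gamma=0$ and completes the proof of Theorem~\ref{thm:main}. The letters $c,C$ denote positive constants that may change from line to line. They never depend on the initial segment.

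\section{Preliminary estimates}\label{sec:prelim}

\subsection{Comparison with the homogeneous equation}

Put $A=\sum_{k\ge1}|a_k|$ and $g=1-r_{p-1}$. Besides $\|\cdot\|$, we use the norm
\[
\|\ph\|_*=|\ph(0)|+\int_{-1}^0|\ph(u)|\,du\ \le\ 2\|\ph\|.
\]
For the path under consideration, $D(t)=\sum_{k\ge1}a_kX(t-r_k)$ is the delayed part of the drift, and likewise for $H$. Let
\[
\cE(t)=e^{(a_0-\sigma^2/2)t+\sigma W(t)},\qquad N(t)=\int_0^t\frac{(\lambda-\sigma\sigma_0)\,ds+\sigma_0\,dW(s)}{\cE(s)}.
\]
The Skorokhod map $\Gamma f(t)=f(t)+\sup_{s\le t}\max(-f(s),0)$ is $2$-Lipschitz for the supremum norm. By It\^o's formula, \eqref{eq:X} is equivalent to
\begin{equation}\label{eq:rep}
\frac X\cE=\Gamma\Big(\ph(0)+\int_0^\cdot\frac{D(s)}{\cE(s)}\,ds+N\Big).
\end{equation}
The same holds for $H$, without $N$. This equation is solved uniquely on successive intervals of length $r_1$, simultaneously for all $\ph$.

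\begin{lemma}\label{lem:comp}
There is a function $\xi\ge1$ of $(W(t))_{t\le1}$, with finite moments of all orders, such that for all $\ph,\psi\in\cC$:
\begin{enumerate}
\item[(a)] $\|H^\ph_1-H^\psi_1\|$ and $\|X^\ph_1-X^\psi_1\|$ are at most $\frac\xi2\|\ph-\psi\|_*$, and $\|X^\ph_1-H^\ph_1\|\le\frac\xi2$;
\item[(b)] if $a_p>0$, then $\|H^\ph_1\|_*\ge\|\ph\|_*/\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $\Theta=\sup_{[0,1]}\cE\cdot\sup_{[0,1]}\cE^{-1}$ and $\bar N=\sup_{[0,1]}|N|$ have all moments.

(a) Let $d(t)=\sup_{[0,t]}|X^\ph-H^\psi|$, with $d(t)=0$ for $t<0$. By \eqref{eq:rep}, for $0\le t\le1$,
\[
d(t)\le2\Theta\big((1+A)\|\ph-\psi\|_*+A\,d(t-r_1)+\bar N\big).
\]
The same inequality holds without $\bar N$ for two solutions of the same equation. Iterating at most $1+1/r_1$ times gives (a).

(b) Write $H=H^\ph$ and $m=\|H_1\|_*$. Since $H/\cE-\int_0^\cdot D/\cE$ is nondecreasing,
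\begin{equation}\label{eq:back}
\frac{H(s)}{\cE(s)}+\int_s^1\frac{D(u)}{\cE(u)}\,du\le\frac{H(1)}{\cE(1)},\qquad0\le s\le1.
\end{equation}
Let $I(v)=\int_{-v}^0\ph$ for $0\le v\le1$, and $I(v)=0$ for $v<0$. Take $s=1-v$ and keep on the left only the term of $D$ with $k=p$. For $k<p$ and $u\ge1-v$ we have $u-r_k\ge g-v$. Hence
\[
a_pI(v)\le\Theta\big((1+A)m+A\,I(v-g)\big).
\]
Iterating at most $1+1/g$ times, we get $I(1)\le C\Theta^Cm$. Finally, \eqref{eq:back} with $s=0$ gives $\ph(0)\le\Theta\big(m+A(I(1)+m)\big)$.
\end{proof}

Let $\xi_1,\xi_2,\dots$ be the independent copies of $\xi$ attached to the intervals $[n-1,n]$, and let $\Xi_n=\xi_1\cdots\xi_n$. By induction, in either of the two norms,
\begin{equation}\label{eq:iter}
\|H^\ph_n-H^\psi_n\|\le\Xi_n\|\ph-\psi\|,\qquad\|H^\ph_n\|\le\Xi_n\|\ph\|,\qquad\|X^\ph_n-H^\ph_n\|\le n\,\Xi_n.
\end{equation}

\subsection{Steering the trajectories}

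\begin{lemma}\label{lem:gir}
Let $\widetilde W=W+\int_0^\cdot\beta(s)\,ds$, where $\beta$ is progressively measurable and $|\beta|\le K$. For every Borel set $G$ of paths on $[0,T]$,
\[
\P(\widetilde W\in G)\ge e^{-K^2T}\,\P(W\in G)^2.
\]
\end{lemma}

\begin{proof}
Let $Z=\exp(-\int_0^T\beta\,dW-\frac12\int_0^T\beta^2ds)$, so that $\E Z^2\le e^{K^2T}$. Girsanov's theorem gives $\P(W\in G)=\E[Z;\widetilde W\in G]$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

In our applications the process is a function of $\widetilde W$, and $\beta$ is bounded only until the process leaves some open region. We then replace $\beta$ by $0$ after the exit time. The paths in $G$ will always be mapped into the region, so no exit occurs on $\{\widetilde W\in G\}$ and the replacement has no effect there.

We also use the following remark. Suppose that $\mu,\mu',\nu$ are probability measures with $\mu(B),\mu'(B)\ge c\,\nu(B)^2$ for all $B$. Then
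\begin{equation}\label{eq:overlap}
d_{TV}(\mu,\mu')\le1-c/4,
\end{equation}
because one of $B$ and $B^c$ has $\nu$-measure at least $1/2$.

\begin{lemma}\label{lem:small}
There is a probability measure $\nu$ on $\cC$ with the following property. For all $M,R\ge1$ there is $c>0$ such that, whenever $\|\ph\|\le M$,
\begin{enumerate}
\item[(a)] $P_2(\ph,B)\ge c\,\nu(B)^2$ for every Borel set $B$;
\item[(b)] $\P_\ph\big(X(1)\ge R,\ \|X_1\|\le2X(1),\ \int_0^1X\le M+1\big)\ge c$.
\end{enumerate}
In particular, there is at most one stationary distribution.
\end{lemma}

\begin{proof}
Let $\ell(x)=\int_0^xdy/(\sigma_0+\sigma y)$. By It\^o's formula,
\[
\ell(X)=\Gamma\big(\ell(\ph(0))+\widetilde W\big),\qquad\beta=\frac{\lambda+a_0X+D}{\sigma_0+\sigma X}-\frac\sigma2.
\]
The drift $\beta$ is bounded as long as $X$ stays below a fixed level.

(a) Take a Brownian path of duration one, started uniformly in $[1,2]$ and conditioned to stay in $(0,3)$. Let $\nu$ be the law of its image under $\ell^{-1}$. Brownian motion reflected at $0$ and killed at $\ell(M)+3$ has a positive continuous transition density. At time $1$, this density is bounded below on $[1,2]$, uniformly over starting points in $[0,\ell(M)]$. So with probability at least $c\,\nu(B)$ it survives until time $2$, and $\ell^{-1}$ maps its last segment into $B$. Lemma~\ref{lem:gir} gives (a).

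(b) Let $f$ vanish on $[0,1-\eta]$ and then increase linearly to $f(1)=\ell(R)+1$. If $|\widetilde W-f|<\eta$ on $[0,1]$, then $|\ell(X)-\ell(\ph(0))-f|\le2\eta$. This implies the three inequalities when $\eta$ is small in terms of $M$ and $R$. We apply Lemma~\ref{lem:gir} again.

By (a), $\nu$ is absolutely continuous with respect to every stationary distribution. If there were two, the normalized positive and negative parts of their difference would be mutually singular stationary distributions. This is impossible.
\end{proof}

\subsection{The growth rate when $\sigma>0$ and $a_p>0$}

We assume $\sigma>0$ and $a_p>0$ in this subsection. By Lemma~\ref{lem:comp}, for $\ph\ne0$,
\begin{equation}\label{eq:two}
\Xi_n^{-1}\le\|H^\ph_n\|_*/\|\ph\|_*\le\Xi_n.
\end{equation}
By homogeneity, the \emph{shapes} $\Phi_n=H_n/\|H_n\|_*$ form a Markov chain on $\mathcal S=\{\ph\in\cC:\|\ph\|_*=1\}$.

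\begin{lemma}\label{lem:shape}
There are $c>0$ and a probability measure $\nu'$ such that $\P_\ph(\Phi_3\in B)\ge c\,\nu'(B)^2$ for all $\ph\in\mathcal S$ and all Borel sets $B$. Moreover, $\inf_{\ph\in\mathcal S}\P_\ph(H(3)\ge R)>0$ for every $R$.
\end{lemma}

\begin{proof}
Choose $M\ge1$ with $\P(\xi_1\le M,\xi_2\le M)\ge1/2$, and put $\delta=1/(2M^2)$. On this event $\|H_1\|\le M$ and $\|H_2\|\ge\frac12\|H_2\|_*\ge\delta$. Let $\rho=\inf\{t\ge1:H(t)\ge\delta\}$. The event $\{\|H_1\|\le M,\ \rho\le2\}$ belongs to $\cF_\rho$ and has probability at least $1/2$. On it, $\|H_\rho\|\le M$ and $H(\rho)\ge\delta$. We condition on $\cF_\rho$ and work on this event.

As long as $H$ stays positive after $\rho$,
\begin{equation}\label{eq:log}
H(\rho+t)=H(\rho)\,e^{\sigma\widetilde W(t)},\qquad\beta=\frac1\sigma\Big(a_0-\frac{\sigma^2}2+\frac DH\Big),
\end{equation}
where $\widetilde W$ is built from the increments of $W$ after $\rho$. The drift $\beta$ is bounded as long as $|\widetilde W|$ stays below a fixed level. With $s=2-\rho\in[0,1]$, the shape $\Phi_3$ is a function of the increments of $\widetilde W$ on $[s,s+1]$.

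Let $\nu'$ be the law of this function for a Brownian path of duration one, conditioned on the event $\{\sup_{[0,1]}|W|<1\}$. Let $c_0$ be the probability of that event. The paths on $[0,s+1]$ which stay in $(-2,2)$ and produce a shape in $B$ have Wiener measure at least $c_0^2\,\nu'(B)$. Lemma~\ref{lem:gir} gives the first claim. For the second, we use the paths which stay in $(-R'-1,R'+1)$ and end above $R'$, where $R'>0$ and $\delta e^{\sigma R'}\ge R$. Their Wiener measure is bounded below uniformly in $s$.
\end{proof}

\begin{prop}\label{prop:h}
There are $\gamma\in\R$, $\alpha>0$ and a function $h:\cC\setminus\{0\}\to\R$ such that:
\begin{enumerate}
\item[(a)] $|h(\ph)-\log\|\ph\|_*|\le C$ and $\E\,h(H^\ph_n)=h(\ph)+n\gamma$;
\item[(b)] if $\|\ph-\psi\|_*\le\eta\min(\|\ph\|_*,\|\psi\|_*)$ with $\eta\le1$, then $|h(\ph)-h(\psi)|\le C\eta^\alpha$;
\item[(c)] $\frac1n\log\|H^\ph_n\|\to\gamma$ almost surely, for every $\ph\ne0$.
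\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shape} and \eqref{eq:overlap}, the three-step kernel of $(\Phi_n)$ is a strict contraction in total variation. So the law of $\Phi_n$ is within $Ce^{-cn}$ of an invariant law $\varpi$, uniformly in the starting point. The function $u(\ph)=\E\log\|H^\ph_1\|_*$ is bounded on $\mathcal S$ by \eqref{eq:two}. Put $\gamma=\int u\,d\varpi$. Then
\[
h_n(\ph):=\E\log\|H^\ph_n\|_*-n\gamma=\log\|\ph\|_*+\sum_{j=0}^{n-1}\big(\E_\ph u(\Phi_j)-\gamma\big)
\]
converges to a limit $h(\ph)$, with $|h_n-h|\le Ce^{-cn}$. Since $\E\,h_n(H^\ph_1)=h_{n+1}(\ph)+\gamma$, we obtain (a).

For (b), we use $|\log x-\log y|\le|x-y|/\min(x,y)$ together with \eqref{eq:iter} and \eqref{eq:two}. This gives $|h_n(\ph)-h_n(\psi)|\le\eta\,\E\,\Xi_n^2$, hence
\[
|h(\ph)-h(\psi)|\le Ce^{-cn}+\eta\,(\E\xi^2)^n.
\]
It suffices to take for $n$ the integer part of a small multiple of $\log(1/\eta)$.

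Finally, $h(H_n)-n\gamma$ is a martingale whose increments are bounded by $C+\log\xi_n$. So $\frac1n\log\|H_n\|_*\to\gamma$ almost surely. Part (c) follows from $\frac12\|H_n\|_*\le\|H_n\|\le\xi_n\|H_{n-1}\|_*$.
\end{proof}

We now transfer these properties to $X$. Let $S=\max(h,0)$, with $S(0)=0$.

\begin{lemma}\label{lem:S}
Let $n\in\{1,3\}$ and $\Delta=S(X^\ph_n)-S(\ph)$. There is $\alpha'>0$ such that, if $S(\ph)$ is large enough,
\[
|\Delta|\le C(1+\log\Xi_n),\qquad|\E\Delta-n\gamma|\le Ce^{-\alpha'S(\ph)}.
\]
For $n=3$, we also have $\P(\Delta\ge1)\ge c$.
\end{lemma}

\begin{proof}
Let $L=\|\ph\|_*$, so that $|S(\ph)-\log L|\le C$. Put $\Delta'=h(H^\ph_n)-h(\ph)$. Then $\E\Delta'=n\gamma$ and $|\Delta'|\le C+\log\Xi_n$.

On $G=\{\Xi_n\le L^{1/4}\}$, we have $\|H_n\|_*\ge L^{3/4}$ and $\|X_n-H_n\|_*\le3L^{1/4}$. For $L$ large, Proposition~\ref{prop:h}(b) gives $|\Delta-\Delta'|\le CL^{-\alpha/2}$ on $G$. On $G^c$, we have $0\le S(X_n)\le C+\log(\Xi_n(L+3))$ and $\log L\le4\log\Xi_n$. This proves the bound on $|\Delta|$. It also gives
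\[
\E|\Delta-\Delta'|\le CL^{-\alpha/2}+CL^{-1/4}\,\E[\Xi_n(1+\log\Xi_n)],
\]
which proves the bound on $\E\Delta$. For $n=3$, we have $\Delta'\ge\log(H(3)/L)-C$. By Lemma~\ref{lem:shape} and homogeneity, $\P(\Delta'\ge2)$ is bounded below, while $\P(G^c)\to0$ as $L\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:class}: recurrence}\label{sec:rec}

\subsection{A drift criterion}

We use Harris' theorem in the following form, see \cite{HMS}. Let $P$ be a Markov kernel on a Polish space, and let $V\ge0$ satisfy $PV\le\kappa V+C$ with $\kappa<1$. Suppose that, for every $M$, the supremum of $d_{TV}(P(x,\cdot),P(y,\cdot))$ over $x,y\in\{V\le M\}$ is less than $1$. Then $P$ has a unique invariant probability measure $\pi$, and $d_{TV}(P^j(x,\cdot),\pi)\le C(1+V(x))e^{-cj}$.

\begin{prop}\label{prop:drift}
Suppose that there are an integer $n\ge1$, $q\in(0,1]$ and $\kappa<1$ such that
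\begin{equation}\label{eq:contr}
\E\|H^\ph_n\|^q\le\kappa\|\ph\|^q\qquad\text{for all }\ph\in\cC.
\end{equation}
Then $(X_t)$ is geometrically ergodic.
\end{prop}

\begin{proof}
Iterating \eqref{eq:contr}, we may assume $n\ge2$. For $V=\|\cdot\|^q$, \eqref{eq:iter} gives $P_nV\le\kappa V+\E(n\Xi_n)^q$. Lemma~\ref{lem:small}(a) and \eqref{eq:overlap} give the second hypothesis for $P_2$, hence for $P_n$. Let $\pi$ be the invariant law of $P_n$. Since $\pi P_t$ is also invariant for $P_n$, it equals $\pi$. Finally, $d_{TV}(P_t(\ph,\cdot),\pi)$ is nonincreasing in $t$.
\end{proof}

It remains to verify \eqref{eq:contr} on the three parts of the region $\{\gamma<0\}$:
\[
\mathcal R_1=\{\sigma>0,\ a_p<0\},\qquad\mathcal R_2=\{\sigma>0,\ a_p>0,\ \gamma<0\},\qquad\mathcal R_3=\{\sigma=0,\ \gamma<0\}.
\]

\subsection{Case $\mathcal R_1$}

Along a path that decreases fast enough, the oldest value is much larger than the more recent ones. The inhibition at the longest delay then dominates all the other delayed terms. This motivates the definition of the cone
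\[
\mathcal A=\big\{\psi\in\cC:\ \psi(v)\le2e^{-K(v-u)}\psi(u)\ \text{ for }-1\le u\le v\le0\big\},
\]
where $K>0$ is so large that $8Ae^{-Kg}\le|a_p|$ and $|a_p|e^K\ge8$. It plays the role of the unbounded petite set of \cite{CMM}.

\begin{lemma}\label{lem:cone}
There is $\varepsilon>0$ such that $\P(H^\psi_2=0)\ge\varepsilon$ for all $\psi\in\mathcal A$.
\end{lemma}

\begin{proof}
Since $\sigma>0$, the event that $\cE(t)\le2e^{-K(t-s)}\cE(s)$ for all $0\le s\le t\le2$ has a probability $\varepsilon>0$. We claim that on this event
\begin{equation}\label{eq:dom}
D(t)\le-\tfrac12|a_p|\,H(t-1),\qquad0\le t\le2.
\end{equation}
Suppose that \eqref{eq:dom} holds on $[0,t_0)$, starting with $t_0=0$. By \eqref{eq:rep}, $H/\cE$ is nonincreasing on $[0,t_0]$. Together with $\psi\in\mathcal A$, this gives
\[
H(v)\le4e^{-K(v-u)}H(u),\qquad-1\le u\le v\le t_0.
\]
For $0\le t\le\min(t_0+r_1,2)$ and $1\le k<p$, it follows that $H(t-r_k)\le4e^{-Kg}H(t-1)$. By the choice of $K$, \eqref{eq:dom} holds for these $t$. The claim follows by induction.

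Consequently $H/\cE=\big(\psi(0)+\int_0^\cdot D/\cE\big)_+$ on $[0,2]$. For $t\le1$, we have $H(t-1)\ge\frac12e^{K(1-t)}\psi(0)$ and $1/\cE(t)\ge\frac12e^{Kt}$. Hence
\[
\int_0^1\frac{D(t)}{\cE(t)}\,dt\le-\frac{|a_p|e^K}8\,\psi(0)\le-\psi(0),
\]
and $H$ vanishes on $[1,2]$.
\end{proof}

\begin{lemma}\label{lem:turn}
For every $\delta\in(0,1)$ there is $\varepsilon'>0$ such that $\P(H^\psi_1\in\mathcal A)\ge\varepsilon'$ whenever $\|\psi\|\le1$ and $\psi(0)\ge\delta$.
\end{lemma}

\begin{proof}
Write $H(t)=\psi(0)e^{\sigma\widetilde W(t)}$ as in \eqref{eq:log}. As long as $|\sigma\widetilde W(t)+Kt|<\frac12\log2$ and $t\le1$, we have $\delta e^{-K}/2\le H\le2$, so $\beta$ is bounded. If this inequality holds on all of $[0,1]$, then $H_1\in\mathcal A$. We conclude by Lemma~\ref{lem:gir}.
\end{proof}

We now prove \eqref{eq:contr} with $n=4$. By homogeneity, assume $\|\ph\|=1$. Put $\delta=\frac12(\E\xi)^{-3}$ and $\rho=\inf\{t\ge0:H(t)\ge\delta\}$. Let $q\in(0,1)$.

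On $\{\rho>1\}$ we have $\|H_1\|\le\delta$. By \eqref{eq:iter} and Jensen's inequality,
\[
\E[\|H_4\|^q\mid\cF_1]\le\big(\delta(\E\xi)^3\big)^q=2^{-q}.
\]
On $\{\rho\le1\}$ we have $\|H_\rho\|\le1$ and $H(\rho)\ge\delta$. By the two lemmas, $H_{\rho+3}=0$ with conditional probability at least $\varepsilon\varepsilon'$, and then $H_4=0$. In any case, $\|H_4\|$ is bounded by a copy of $\Xi_4$ independent of $\cF_\rho$. H\"older's inequality gives
\[
\E[\|H_4\|^q\mid\cF_\rho]\le(\E\xi)^{4q}(1-\varepsilon\varepsilon')^{1-q}.
\]
The right-hand side is less than $1$ for $q$ small, which proves \eqref{eq:contr}.

\subsection{Case $\mathcal R_2$}

Let $\ph\ne0$ and $Z=\log(\|H^\ph_n\|/\|\ph\|_*)$. By Lemma~\ref{lem:comp} and \eqref{eq:two}, $|Z|\le\log(2\Xi_n)$. By Proposition~\ref{prop:h}(a) and $\|H_n\|\le\xi_n\|H_{n-1}\|_*$, we have $\E Z\le C+(n-1)\gamma$. Fix $n$ such that this bound is at most $-2$. A Taylor expansion gives $\E e^{qZ}\le1-2q+Cq^2$ for $q\le1$. Therefore
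\[
\E\|H^\ph_n\|^q\le2^q(1-2q+Cq^2)\|\ph\|^q,
\]
and \eqref{eq:contr} holds for $q$ small.

\subsection{Case $\mathcal R_3$}\label{sec:R3}

Here $H$ is deterministic. It suffices to prove that $\|H^\ph_n\|\le Ce^{-cn}\|\ph\|$.

Suppose first that $a_1,\dots,a_p\le0$. We follow the logarithmic derivative of $H$, which is the analogue of the ratio used in \cite{CMM}. Define
\[
z_0=a_0,\qquad z_{j+1}=\sum_{k=0}^pa_ke^{-z_jr_k}=z_j-\chi(z_j).
\]
We claim that $e^{-z_jt}H(t)$ is nonincreasing on $[j,\infty)$. For $j=0$ this follows from \eqref{eq:rep}, since $D\le0$. In particular, $H$ stays at zero once it vanishes. If the claim holds for $j$, and if $t\ge j+1$ and $H(t)>0$, then $H(t-r_k)\ge e^{-z_jr_k}H(t)$. So $H'(t)\le z_{j+1}H(t)$, which proves the claim for $j+1$.

The map $z\mapsto z-\chi(z)$ is increasing and $z_1<z_0$, so $(z_j)$ decreases. Its limit is $-\infty$ or a real zero of $\chi$. As $\gamma<0$, some $z_j$ is negative. Together with \eqref{eq:iter} on $[0,j]$, this gives the required decay.

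Suppose now that $a_1,\dots,a_p\ge0$. Then $\gamma$ is finite and $D\ge0$, so
\[
H(t)=e^{a_0t}\ph(0)+\int_0^te^{a_0(t-s)}D(s)\,ds.
\]
Thus $H$ is monotone in $\ph$. The function $\|\ph\|e^{\gamma t}$ is a solution which dominates $\ph$ on $[-1,0]$. Hence $H(t)\le\|\ph\|e^{\gamma t}$.

\section{Proof of Theorem~\ref{thm:class}: transience}\label{sec:trans}

We distinguish Case T1, where $\sigma>0$ and $\gamma>0$, from Case T2, where $\sigma=0$ and $\gamma>0$. Both rely on the next lemma. Let $E$ be the event $\{\|X_n\|\to\infty\}$.

\begin{lemma}\label{lem:trans}
If $\inf_{\|\ph\|\le M}\P_\ph(E)>0$ for every $M$, then $\P_\ph(E)=1$ for every $\ph$.
\end{lemma}

\begin{proof}
By L\'evy's zero--one law, $\P_{X_n}(E)\to0$ almost surely on $E^c$. But on $E^c$, the sequence $(X_n)$ visits some bounded set infinitely often.
\end{proof}

\subsection{Case T1}

Here $a_p>0$. By Lemma~\ref{lem:S} with $n=1$ and a Taylor expansion, there are $M$, $q>0$ and $\kappa<1$ such that $\E e^{-q\Delta}\le\kappa$ whenever $S(\ph)>M$. Let $\tau=\inf\{n:S(X_n)\le M\}$. Then
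\[
\kappa^{-(n\wedge\tau)}e^{-qS(X_{n\wedge\tau})}
\]
is a nonnegative supermartingale. If $S(\ph)\ge M+1$, it follows that $\P_\ph(\tau<\infty)\le e^{-q}$. It also follows that $S(X_n)\to\infty$ on $\{\tau=\infty\}$, so $\P_\ph(E)\ge1-e^{-q}$. By Lemma~\ref{lem:small}(b), the probability that $S(X_1)\ge M+1$ is bounded below on bounded sets of initial segments. Lemma~\ref{lem:trans} applies.

\subsection{Case T2}

We use the classical projection on a characteristic root \cite{HV}. For $\sigma=0$ and $\gamma\ge0$, put
\[
\Psi(\ph)=\ph(0)+\sum_{k=1}^pa_k\int_{-r_k}^0e^{-\gamma(r_k+u)}\ph(u)\,du.
\]
Differentiating and using $\chi(\gamma)=0$, we get
\begin{equation}\label{eq:Psi}
d\Psi(X_t)=\big(\gamma\Psi(X_t)+\lambda\big)dt+\sigma_0\,dW(t)+dY(t).
\end{equation}
Since $Y$ is nondecreasing,
\[
e^{-\gamma t}\Psi(X_t)\ge\Psi(\ph)+\int_0^te^{-\gamma s}\big(\lambda\,ds+\sigma_0\,dW(s)\big).
\]
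For $\gamma>0$ the integral converges almost surely. As $|\Psi|\le(1+A)\|\cdot\|$, we have $\P_\ph(E)\ge1/2$ when $\Psi(\ph)$ is large enough. Now $\Psi(X_1)\ge X(1)-A\int_0^1X$, so Lemma~\ref{lem:small}(b) shows that Lemma~\ref{lem:trans} applies.

\section{Proof of Theorem~\ref{thm:main}: the critical cases}\label{sec:crit}

A transient process has no stationary distribution, and uniqueness was proved in Lemma~\ref{lem:small}. It remains to decide existence when $\gamma=0$.

\subsection{Case C1: $\sigma>0$}\label{sec:C1}

We show that there is no stationary distribution. Take $n=3$ in Lemma~\ref{lem:S}. Let $\eta=\frac12\min(1,\alpha')$ and $F(s)=s+e^{-\eta s}$. The function $x\mapsto e^{-\eta x}-1+\eta x$ is nonnegative, and bounded away from zero on $[1,\infty)$. Hence, with $s=S(\ph)$,
\begin{align*}
\E F(s+\Delta)-F(s)&=(1-\eta e^{-\eta s})\,\E\Delta+e^{-\eta s}\,\E[e^{-\eta\Delta}-1+\eta\Delta]\\
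&\ge-Ce^{-\alpha's}+ce^{-\eta s}.
\end{align*}
This is nonnegative for $s>M$, provided $M$ is large enough.

Let $\tau=\inf\{j\ge1:S(X_{3j})\le M\}$ and suppose $S(\ph)>M+1$. Up to time $\tau$, the sequence $F(S(X_{3j}))$ is a submartingale, and its absolute increments have bounded conditional means. If $\E_\ph\tau$ were finite, optional stopping would give
\[
M+1<F(S(\ph))\le\E_\ph F(S(X_{3\tau}))\le M+1.
\]
So $\E_\ph\tau=\infty$. By Lemma~\ref{lem:small}(b), the event $S(X_3)>M+1$ has positive probability from every initial segment. Thus $\E_\ph\tau=\infty$ for all $\ph$.

If $\pi$ were stationary, Kac's formula would give $\int_{\{S\le M\}}\E_\ph\tau\,\pi(d\ph)\le1$. Then $\pi(S\le M)=0$ for all large $M$, which is absurd.

\subsection{Case C2: $\sigma=0$ and $\lambda\ge0$}

By \eqref{eq:Psi}, $\Psi(X_t)-\Psi(X_0)\ge\sigma_0W(t)$. For a stationary solution the left-hand side would be tight as $t\to\infty$, which this inequality excludes.

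\subsection{Case C3: $\sigma=0$ and $\lambda<0$}

We start from $\ph=0$ and first prove that
\begin{equation}\label{eq:mean}
\sup_{t\ge0}\E X(t)<\infty.
\end{equation}
Fix $t$, and let $s$ be the last zero of $X$ in $[0,t]$. For a small $\varepsilon\in(0,1]$, to be chosen below, put
\[
\zeta=\sup_{0\le v\le u\le t}\big(\sigma_0|W(u)-W(v)|-\varepsilon(t-v)\big)\ge0.
\]
By time reversal, $\zeta$ is stochastically dominated by $2\sup_{x\ge0}(\sigma_0|W(x)|-\varepsilon x/2)$. So $\E\zeta^2$ is bounded uniformly in $t$. Since $Y$ is constant on $[s,t]$, \eqref{eq:Psi} gives
\begin{equation}\label{eq:exc}
\Psi(X_u)\le\Psi(X_s)+\lambda(u-s)+\zeta+\varepsilon(t-s),\qquad s\le u\le t.
\end{equation}
Moreover, for $0\le v\le u\le t$ with $u-v\le1$, variation of constants and an integration by parts give
\begin{equation}\label{eq:voc}
\Big|X(u)-e^{a_0(u-v)}X(v)-\int_v^ue^{a_0(u-x)}\big(D(x)\,dx+dY(x)\big)\Big|\le C\big(1+\zeta+\varepsilon(t-v)\big),
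\end{equation}
where $C$ does not depend on $\varepsilon$.

\subsubsection*{Excitatory delays}
Suppose $a_1,\dots,a_p\ge0$, so that $D\ge0$ and $X(t)\le\Psi(X_t)$. Taking $u=s$ in \eqref{eq:voc}, we get $\|X_s\|\le C(1+\zeta+\varepsilon(t-s))$. By \eqref{eq:exc},
\[
X(t)\le C(1+\zeta)+(\lambda+C\varepsilon)(t-s).
\]
For $\varepsilon$ small, the last term is nonpositive and \eqref{eq:mean} follows.

\subsubsection*{Inhibitory delays}
Suppose $a_1,\dots,a_p\le0$, and take $\varepsilon\le|\lambda|/4$. For $0\le x<1$, put
\[
w(x)=\sum_{k\ge1}|a_k|\mathbf 1_{\{x<r_k\}},\qquad\bar w(x)=\int_x^1w.
\]
Then $\Psi(X_u)=X(u)-\int_0^1w(x)X(u-x)\,dx$ and $|a_p|(1-x)\le\bar w(x)\le w(x)$. Since $\chi(0)=0$ and $\chi>0$ on $(0,\infty)$, we have $\bar w(0)=1-\chi'(0)\le1$. The function $J(u)=\int_0^1\bar w(x)X(u-x)\,dx$ therefore satisfies
\[
J'(u)=\Psi(X_u)-(1-\bar w(0))X(u)\le\Psi(X_u),\qquad0\le J(s)\le-\Psi(X_s).
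\]
If $t-s\ge1$, integrating \eqref{eq:exc} gives
\[
J(t)\le(t-s-1)\Psi(X_s)+\zeta(t-s)-\frac{|\lambda|}4(t-s)^2\le\frac{\zeta^2}{|\lambda|}.
\]
Since $D\le0$, \eqref{eq:voc} also gives $X(t)\le C(X(v)+1+\zeta)$ for $\max(s,t-1)\le v\le t$. If $t-s<1$, we take $v=s$. Otherwise we average over $v\in[t-\frac12,t]$ and use $\int_{t-1/2}^tX\le2J(t)/|a_p|$. In both cases $X(t)\le C(1+\zeta^2)$, which proves \eqref{eq:mean}.

\subsubsection*{Conclusion}
By \eqref{eq:mean}, $\E\|X_t\|_*$ is bounded, and by Lemma~\ref{lem:comp} so is $\E\|X_t\|$. On $[t,t+1]$, the path $X$ is the image under $\Gamma$ of a Brownian path plus a function with Lipschitz constant at most $C(1+\|X_t\|+\|X_{t+1}\|)$. The map $\Gamma$ at most doubles the modulus of continuity. So the laws of $X_t$, $t\ge0$, are tight in $\cC$. The process is Feller by Lemma~\ref{lem:comp}(a), and the Krylov--Bogoliubov theorem provides a stationary distribution. This completes the proof of Theorem~\ref{thm:main}.

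\section{Perspectives and open problems}

\subsubsection*{Additive noise and delays of both signs}
Assumption \eqref{eq:A} leaves out $\sigma=0$ with both excitatory and inhibitory delays, and we do not classify this case. Proposition~\ref{prop:drift} and the arguments of Cases T2 and C2 do not use \eqref{eq:A}. Thus uniform decay of $H$ remains sufficient for stationarity, and a positive zero of $\chi$ remains an obstruction. What lies between should depend on the solutions of the deterministic equation that hit zero and restart infinitely often.

\subsubsection*{Generalization of the model}
The dispersion coefficients of \cite{KW} may also depend on delayed values. The noise then stays large when $X(t)=0$, and Lemma~\ref{lem:cone} no longer applies. We expect a Lyapunov exponent to decide in that case too. It would also be interesting to treat systems in an orthant, and to find the exact tail of $\pi$ when $\sigma>0$.

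\appendix

\section{Heavy tails}\label{app}

\begin{prop}
Let $\sigma>0$, $a_p<0$ and $q>0$. If $a_0$ is large enough, the other coefficients being fixed, the stationary distribution satisfies $\int\ph(0)^q\,\pi(d\ph)=\infty$.
\end{prop}

\begin{proof}
Choose $b\ge1$, independent of $a_0$, such that $b^{-1}\le e^{-a_0t}\cE(t)\le b$ on $[0,1]$ with probability at least $3/4$. Take $a_0>0$ so large that
\[
3Ab^3\big(a_0^{-1}+e^{-a_0r_1}\big)<\tfrac14,\qquad\theta:=\frac{e^{a_0}}{2b}>2^{1/q}.
\]
Then choose $R\ge1$ such that $\sup_{[0,1]}|N|\le R/4$ with probability at least $3/4$. Let
\[
\mathcal K=\{\ph\in\cC:\ \ph(0)\ge R,\ \|\ph\|\le3b^2\ph(0)\}.
\]
Start from $\ph\in\mathcal K$, put $x=\ph(0)$, and assume that both events occur.

As long as $|X/\cE-x|\le x/2$, there is no reflection and $X(u)\le3b^2x\max(1,e^{a_0u})$. So the integral of $|D|/\cE$ is less than $x/4$, and \eqref{eq:rep} gives $|X/\cE-x|<x/2$. By continuity, this holds on all of $[0,1]$. It follows that $X(1)\ge\theta x$ and $X_1\in\mathcal K$.

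By induction, $\P_\ph(X(n)\ge\theta^nR)\ge2^{-n}$ on $\mathcal K$. Lemma~\ref{lem:small}(b) gives $\pi(\mathcal K)>0$. By stationarity, $\int\ph(0)^q\,\pi(d\ph)\ge\pi(\mathcal K)R^q(\theta^q/2)^n$ for every $n$.
\end{proof}

\end{document}
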